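# Exact resonances of the 4-sphere scattering system from a matrix of fractal size

Claude

*Autonomous unpublished manuscript*

**Abstract.** The exact resonances of four hard spheres of radius $a$ and separation $R$ are usually computed from a multiple-scattering matrix whose dimension grows like $k^2$. We replace it by an explicit sparse matrix of dimension $k^{\delta+o(1)}$, where $2\delta$ is the box dimension of the trapped set in a Poincaré section. For every $R>4a/\sqrt3$, this matrix gives exactly the resonances of an operator that differs from the true one by less than any power of $1/k$. For $R>4a$, a larger matrix, still of dimension $o(k^2)$, locates every high-frequency resonance in a strip with the correct multiplicity and a stretched-exponentially small error. No assumption on the conditioning of the resonances is needed. At $R=6a$ the two dimensions are $O(k^{0.61})$ and $O(k^{1.61})$, and for $R\ge20a$ both are $o(k)$.

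## I. Introduction

Resonances of hard disks and spheres can be computed exactly from a multiple-scattering determinant [1,2], or approximately from a cycle expansion over periodic orbits [3]. Main, Atılgan, Taylor, and Wunner [4] compared the two routes for four spheres at the corners of a regular tetrahedron. Their exact matrix has dimension proportional to $k^2$, which confined it to $\mathrm{Re}\,ka\le60$, whereas periodic orbits reached much higher wave numbers. They concluded that the semiclassical methods are superior for this system. They left open whether a better exact method exists, and they could not assess the accuracy of the high-lying resonances.

Later work addressed parts of this problem. Eberspächer, Main, and Wunner [5] tested the fractal Weyl law for four spheres, again with the cycle expansion. Schmidt and Ketzmerick [6] reached very high wave numbers for three disks by fast matrix-vector multiplication, without reducing the size of the matrix. For open quantum maps, bases of fractal size built on short periodic orbits were found to work numerically [7].

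The closest rigorous result is due to Nonnenmacher, Sjöstrand, and Zworski [8]. To bound the number of resonances of convex obstacles, they reduce the problem to an operator of rank $O(k^{\delta+\epsilon})$. That operator is defined through pseudodifferential weights and contains an implicit correction. It serves to count resonances and does not provide a computable approximation with an error bound.

In this paper we expand the exact multiple-scattering operator in beams and keep only those near the trapped set. Each remaining matrix element is a single explicit integral. We bound the error of this truncation, first in the operator (Theorem 1) and then in the resonances themselves (Theorem 2). At $R=6a$ the second step needs more accuracy than reflected waves alone provide, so creeping waves must be included. We show that the rays carrying them fill only a two-dimensional subset of the four-dimensional section.

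Several ideas are borrowed. Localizing to the trapped set and combining a determinant bound with Jensen's formula follow Ref. [8]. Escaping states were treated as a nilpotent block in Ref. [9], and wave propagators are known to be sparse in wave-packet frames [10]. The cutoff functions are those of Ehrenpreis and Hörmander [11], and the Fourier argument in Lemma 4 is modeled on Ref. [12].

Section II treats the classical rays, and Sec. III derives the high-frequency estimates for one sphere. The reduced matrix is constructed in Sec. IV. Section V contains the theorems and the comparison of efficiencies, and Sec. VI concludes.

## II. Classical dynamics: Trapped and grazing rays

We set $a=1$ and assume $R>4/\sqrt3$, so that the convex hull of two spheres meets no other sphere. The letters $C$ and $c$ denote positive constants that may change from line to line.

### A. Rays and their action

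A directed edge $e$ of the tetrahedron leads from a tail sphere to a head sphere. It has unit vector $\mathbf e$ and midpoint $\mathbf m_e$. A *ray* $\lambda=(e,p,x)$, with $p,x\in\mathbf e^\perp\cong\mathbb R^2$, is the oriented line through $\mathbf m_e+x$ with direction
$$\omega=p+\sqrt{1-p^2}\,\mathbf e .$$
A line joining the two spheres has $|p|\le2/R$. We fix $r$ with $2/R<r<\sqrt3/2$, taking $r<1/2$ if $R>4$, and consider only $|p|\le r$.

Each edge $e$ can be followed by three edges $e'$. Since $\mathbf e$ and $\mathbf e'$ enclose an angle $2\pi/3$ or $\pi$, the scattering angle $\theta$ between $\omega$ and $\omega'$ obeys
$$\theta\ge\theta_0=2\pi/3-2\arcsin r>0 .$$
The reflection from $\omega$ to $\omega'$ occurs at the point with outer normal $(\omega'-\omega)/|\omega'-\omega|$. Hence $\lambda$ is reflected into $\lambda'$ exactly when
$$x=\partial_p\Phi,\qquad x'=-\partial_{p'}\Phi,\qquad \Phi(p',p)=\tfrac R2\Big(\sqrt{1-p^2}+\sqrt{1-p'^2}\Big)-|\omega'-\omega| . \tag{1}$$

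To a word $e_0\dots e_q$ of consecutive edges we assign the action
$$S=f_-(p_0)+R\sum_{m=0}^q\sqrt{1-p_m^2}-\sum_{m=0}^{q-1}|\omega_{m+1}-\omega_m|+f_+(p_q). \tag{2}$$
The functions $f_\pm$ impose the end conditions
$$x_0=-\partial_p\big[\tfrac R2\sqrt{1-p^2}+f_-\big],\qquad x_q=\partial_p\big[\tfrac R2\sqrt{1-p^2}+f_+\big]. \tag{3}$$
Thus $\partial S/\partial p_m$ is the difference between the two values that (1) and (3) prescribe for $x_m$. We use two kinds of ends.

- A *point end* is $f=\mathbf v\cdot\omega$ with $|\mathbf v|\le1$. It makes the ray pass through a given point of the end ball.
- A *grazing end*, used only for $R>4$, is $f=\arccos(\boldsymbol\alpha\cdot\omega)$ with a unit vector $\boldsymbol\alpha\in\mathbf e^\perp$. The spherical gradient of $f$ is, up to sign, the impact vector of the ray. It has length one, so the ray is tangent to the end sphere. Every tangent ray arises for some $\boldsymbol\alpha$, because every great circle through $\omega$ meets the equator.

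The action is uniformly concave on the product of the disks $|p_m|\le r$:
$$-C\le S''\le-(R-2), \tag{4}$$
independently of $q$. Indeed, apart from grazing ends, $S$ is a concave function of the vectors $\omega_m\in\mathbb R^3$. Its derivative with respect to $\omega_m\cdot\mathbf e_m=\sqrt{1-p_m^2}$ is at least $R-2$, and the Hessian of $\sqrt{1-p^2}$ is at most $-1$. A grazing end raises this lower bound on the derivative by one and adds a Hessian of norm at most $r(1-r^2)^{-3/2}<1$.

At $|p_m|=r$, the term $R\,\omega_m\cdot\mathbf e_m$ has an inward spherical gradient of size $Rr>2$. The two other terms containing $\omega_m$ have gradients of size at most one each. So $S$ has a unique critical point, an interior maximum, and it is the billiard trajectory with the given word and ends. Periodic words give periodic orbits in the same way.

### B. Stability and number of phase-space cells

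Rays with a common left end form a wave front that is diverging when it reaches the first reflection. This is clear for a point end. For a grazing end, the focal points lie within $r/\sqrt{1-r^2}<1$ of the point of tangency, while the flight length exceeds $2$.

By the mirror formula [13], a reflection increases the curvature of a front by at least $2\sin(\theta/2)$ in every direction. On actual trajectories $\theta\ge2\pi/3-2\arcsin(2/R)$, and flights have length at least $R-2$. Transverse displacements therefore grow from one reflection to the next by at least
$$\Lambda=1+\frac{R-2}{R}\Big(\sqrt{3R^2-12}-2\Big). \tag{5}$$
Note that $\Lambda>3$ exactly when $R>4$.

Now vary the parameter $\mathbf v$ or $\boldsymbol\alpha$ of $f_+$ and keep $f_-$ fixed. By (4) the last ray moves at a bounded rate, so the ray $\lambda_m$ moves at a rate
$$O\big(\Lambda^{-(q-m)}\big). \tag{6}$$
By time reversal, the rate for a variation of $f_-$ is $O(\Lambda^{-m})$.

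Let $\mathcal K$ be the set of rays on trajectories trapped in both time directions, and let $2\delta$ be its upper box dimension. Rays within $\rho$ of $\mathcal K$ survive $c\log(1/\rho)$ reflections and the escape rate is positive [14], so $\delta<2$. For $R>4$, let $\mathcal G$ be the set of rays on trajectories with two grazing ends. Write $N_\rho$ for the number of balls of radius $\rho$ needed to cover a set, and put $L=\lceil\log(1/\rho)/\log\Lambda\rceil$.

**Lemma 1.** We have $\delta\le\delta_R\equiv\log3/\log\Lambda$. If $R>4$, then $N_\rho(\mathcal K\cup\mathcal G)\le C\rho^{-2}$.

*Proof.* Every piece of a trajectory is a maximum of (2) with point ends. By (6), a ray of $\mathcal K$ is determined to within $O(\rho)$ by the $L$ preceding and $L$ following edges. Hence $N_\rho(\mathcal K)\le C3^{2L}\le C\rho^{-2\delta_R}$.

Consider a ray of $\mathcal G$ that comes $j$ reflections after its grazing start. If $j>L$, record only the $L$ preceding edges. If $j\le L$, record the $j$ preceding edges and the value of $\boldsymbol\alpha$ to accuracy $\rho\Lambda^j$. Since $\Lambda>3$, the number of possible records is at most
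$$3^L+\sum_{j\le L}3^j\Big(1+\frac{C}{\rho\Lambda^j}\Big)\le\frac C\rho .$$
Do the same for the future. By (6), two rays on the same edge with equal records differ by $O(\rho)$. ∎

### C. Shadowing of linked rays

Fix a constant $Q$. Two rays on consecutive edges have a *reflection link* if both equations (1) hold up to $Q\rho$. They have a *grazing link* if their distances from the center of the common sphere both differ from $1$ by at most $Q\rho$.

**Lemma 2.** There is a constant $C_*$ with the following properties.

(a) In a path of $2L+2$ reflection links, the middle ray lies within $C_*\rho$ of $\mathcal K$.

(b) For $R>4$, every ray on a closed path of links of either kind lies within $C_*\rho$ of $\mathcal K\cup\mathcal G$.

*Proof.* Suppose $|\partial S/\partial p_m|\le C\rho$ for all $m$ at a configuration $\tilde p$, and let $p$ be the maximum. Then $\nabla S(\tilde p)=\bar S''(\tilde p-p)$, where the averaged Hessian $\bar S''$ is block tridiagonal and satisfies (4). In the series
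$$-(\bar S'')^{-1}=C^{-1}\sum_{j\ge0}(1+\bar S''/C)^j ,$$
the $j$th term has bandwidth $j$ and exponentially small norm [15]. Hence $|\tilde p_m-p_m|\le C\rho$ uniformly in $m$ and $q$. By (1) and (3), the same holds for the $x_m$.

For (a), remove the first and last rays and use the normals of their links to define point ends. The remaining path is shadowed by a trajectory. By (6), its middle ray is within $O(\rho)$ of a periodic orbit containing the same word.

For (b), a closed path without grazing links can be repeated, and (a) applies. Otherwise cut the path at its grazing links. Each piece satisfies (3) up to $O(\rho)$ for suitable grazing ends, so it is shadowed by a trajectory whose rays lie in $\mathcal G$. ∎

## III. Semiclassical estimates

Let $k_0$ be large and real, and let $k$ range over the disk
$$\Omega=\{|k-k_0|\le\gamma\log k_0\},$$
with $\gamma$ arbitrary but fixed. The accuracy is set by an integer $n$, and the size of the phase-space cells by $\rho$:
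$$\log^3k_0\le n\le k_0^\beta,\qquad \rho=\sqrt{n/k_0}.$$
We distinguish two cases.

- **Case A:** $R>4/\sqrt3$ and $\beta<1/3$.
- **Case B:** $R>4$ and $\beta<1$.

A quantity is *negligible* if it is $O(e^{-cn})$ uniformly on $\Omega$. Multiplication by $e^{C\log^2k_0}$ preserves this property. Factors $e^{i(k-k_0)\Psi}$ with bounded $\Psi$ are at most $k_0^C$ and will be absorbed into amplitudes.

### A. Window functions

Let $\sigma_n$ be the $n$-fold convolution of the uniform probability density on $[-\frac1{2n},\frac1{2n}]$. Define the splines
$$w=1_{[-1/2,1/2]}*\sigma_n,\qquad \tilde w=1_{[-3/2,3/2]}*\sigma_n .$$
The integer translates of $w$ sum to one. Moreover $\tilde w=1$ on the support of $w$, and $\tilde w$ vanishes outside $[-2,2]$. The $j$th derivatives of both are bounded by $(2n)^j$ for $j\le n$. All cutoffs below are built in this way, so that a transition of width $d$ costs $Cn/d$ per derivative.

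We call $f$ a *window* if it has bounded support and $|\partial^\alpha f|\le k_0^C(Cn/\rho)^{|\alpha|}$ for $|\alpha|<n$. Products of windows are windows.

**Lemma 3.** Let $f$ be a window and $\nu=\lfloor n/3\rfloor$. Let $A$ and $c_\alpha$ be holomorphic on the polydisks of radius $2\rho$ around $\operatorname{supp}f$, with $|A|\le k_0^C$.

(a) If $P=\sum_{|\alpha|\le2}c_\alpha(k_0^{-1}\partial)^\alpha$ and $\rho^{|\alpha|}|c_\alpha|\le\epsilon$, then $|P^\nu(Af)|\le k_0^C(C\epsilon)^\nu$.

(b) Let $\Psi$ be real analytic, with bounded second derivatives in a fixed complex neighborhood of $\operatorname{supp}f$. If $|\nabla\Psi|\ge Q\rho$ on $\operatorname{supp}f$ and $Q$ is large, then
$$\Big|\int fA\,e^{ik_0\Psi}\Big|\le k_0^C(C/Q)^\nu .$$

*Proof.* Put $\|f\|_j=\max_{|\alpha|\le j}(C_1n/\rho)^{-|\alpha|}\sup|\partial^\alpha f|$, where $C_1\ge1$ is the constant of the window. Since $n/\rho=k_0\rho$, we have $\|k_0^{-1}\partial f\|_{j-1}\le C_1\rho\|f\|_j$. For holomorphic $g$ and $j<n$, Leibniz's rule and Cauchy's estimates give
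$$\|gf\|_j\le\sup|g|\,\|f\|_j\sum_\alpha\Big(\frac{j}{2C_1n}\Big)^{|\alpha|}\le C\sup|g|\,\|f\|_j .$$
Iteration proves (a).

For (b), use translates of $w$ to split $f$ into windows of diameter $O(\rho)$. Near each of them some derivative obeys $|\partial_j\Psi|\ge cQ\rho$. Integrate by parts $\nu$ times with $P=ik_0^{-1}\partial_j\circ(\partial_j\Psi)^{-1}$, for which $\epsilon=C/Q$. ∎

We also need a *saddle rule* in one variable. Suppose $f=1$ near a nondegenerate stationary point, or near an end point of the integral, and $\Psi'$ is bounded away from zero on the rest of the support. Where $f=1$, deform the contour so that it contains a short fixed segment of descent and returns to the real axis through $\mathrm{Im}\,\Psi\ge0$. The same integrations by parts apply off the segment, and the boundary terms are $O(e^{-ck_0})$. Up to a negligible error, the integral therefore equals the integral over the segment.

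### B. Scattering on a single sphere

With $\mu=l+\frac12$, the exact transition kernel of one sphere is
$$T(\cos\theta)=\frac1{4\pi}\sum_{l\ge0}(2l+1)\,T_\mu P_l(\cos\theta),\qquad T_\mu=-\frac{2J_\mu(k)}{H^{(1)}_\mu(k)} . \tag{7}$$
It equals $ik/2\pi$ times the scattering amplitude.

**Lemma 4.** For $\theta_0\le\theta\le\pi$, up to a negligible error,
$$T(\cos\theta)=e^{-2ik_0\sin(\theta/2)}B\big(\sin\tfrac\theta2\big)+\sum_{|\mu-k_0|\le2k_0\rho}g_l\,P_l(\cos\theta). \tag{8}$$
Here $B$ is holomorphic and bounded by $k_0^C$ in a fixed complex neighborhood of $[\sin(\theta_0/2),1]$, and $|g_l|\le k_0^C$. In case A the sum is absent.

*Proof.* For an even function $h$, let $\hat h(\tau)=\frac1{2\pi}\int h(\mu)e^{i\mu\tau}d\mu$. Mehler's integral for $P_l$ and Poisson summation give
$$K_h(\vartheta)\equiv\frac1{4\pi}\sum_l(2l+1)h(\mu)P_l(\cos\vartheta)=-\frac1\pi\int_\vartheta^\pi\frac{H'(\tau)\,d\tau}{\sqrt{2(\cos\vartheta-\cos\tau)}}, \tag{9}$$
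where $H(\tau)=\sum_m(-1)^m\hat h(\tau+2\pi m)$.

Fix a small $\epsilon>0$. Let $\chi_1$ be an even cutoff equal to $1$ for $|\mu|\le(1-2\epsilon)k_0$ and to $0$ for $|\mu|\ge(1-\epsilon)k_0$. In case B, let $\chi_g$ equal $1$ for $||\mu|-k_0|\le k_0\rho$ and $0$ for $||\mu|-k_0|\ge2k_0\rho$. In case A, put $\chi_g=0$. Then
$$T_\mu=\chi_1(1+T_\mu)+\chi_gT_\mu+h_2,\qquad h_2=(1-\chi_1-\chi_g)T_{|\mu|}-\chi_1 .$$
The middle term produces the sum in (8).

*The term $h_2$.* Olver's uniform expansions hold for complex order with $|\arg\mu|<\pi/2$ [16]. They give
$$T_\mu\simeq-e^{i\pi/3}\frac{\mathrm{Ai}(\xi)}{\mathrm{Ai}(e^{2\pi i/3}\xi)},\qquad \tfrac23(-\xi)^{3/2}=\Theta=\sqrt{k^2-\mu^2}-\mu\arccos\frac\mu k ,$$
where each Airy function has an error $O(1/\mu)$ relative to its envelope.

Let $\mu$ lie within $Cn$ of the positive part of the support of $1-\chi_1-\chi_g$. In case A we have $n=o(k_0^{1/3})$, and in case B we have $|\mu-k_0|\gg n$. In both cases $|\mathrm{Im}\,\xi|=o(1+|\xi|)$. Thus $\xi$ avoids the zeros of the denominator, which lie on $\arg\xi=\pi/3$.

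For $\mathrm{Re}\,\xi\le0$ the ratio is $O(e^{2|\mathrm{Im}\,\Theta|})$, and $\partial_\mu\Theta=-\arccos(\mu/k)=O(\sqrt\epsilon)$. For $\mathrm{Re}\,\xi\ge0$ it is bounded, and it decays exponentially once $|\mu|\ge2k_0$. For small $\epsilon$, therefore,
$$|T_\mu|\le k_0^C\,e^{\theta_0|\mathrm{Im}\,\mu|/4}(1+|\mu|)^{-10}.$$
The same bound holds for real $\mu$ near $k_0$, which bounds the $g_l$.

Cauchy's estimate on circles of radius $4j/\theta_0$ bounds the $j$th derivative of $T_\mu$ by $k_0^C(\theta_0/4)^j(1+|\mu|)^{-10}$, for $j\le n$. Each derivative of a cutoff costs only $o(1)$. Integrating by parts $n$ times gives $|\hat h_2'(\tau)|\le k_0^C(\theta_0/2|\tau|)^n$. By (9), $K_{h_2}(\theta)$ is negligible for $\theta\ge\theta_0$.

*The reflected wave.* The function $e^{-i\pi\mu}(1+T_\mu)$ is even in $\mu$. With $s=\mu/k_0$, Debye's formulas [17] write it as
$$e^{-2ik_0\psi(s)}u(s),\qquad\psi(s)=\sqrt{1-s^2}+s\arcsin s .$$
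Here $u$ is even, holomorphic, and bounded by $k_0^C$ in a fixed complex neighborhood of $[-1+\epsilon,1-\epsilon]$. Let $h_1$ be this function multiplied by $\chi_1$. Since $e^{i\pi\mu}=i(-1)^l$, its contribution to $T$ is $iK_{h_1}(\pi-\theta)$, and
$$\hat h_1(\tau)=\frac{k_0}{2\pi}\int\chi_1u\,e^{ik_0[s\tau-2\psi(s)]}\,ds .$$
The phase is stationary only at $\tau=2\arcsin s$. By Lemma 3(b), $\hat h_1$ and its first derivatives are negligible, with summable decay, for $|\tau|\ge\pi-2\sqrt\epsilon$. Only $m=0$ survives in (9). With $y=\cos(\tau/2)$ and $y_0=\sin(\theta/2)$, the contribution becomes
$$\frac i{2\pi}\int_0^{y_0}\frac{\partial_y\hat h_1\,dy}{\sqrt{y_0^2-y^2}}, \tag{10}$$
and we may cut off the integrand near $y=0$.

Split (10) with a window into parts with $y\le y_0-d$ and $y\ge y_0-2d$, where $2d=\sin(\theta_0/2)-\sin(\theta_0/4)$. The first part is a double integral over $s$ and $y$, with $\tau$ bounded away from zero. The gradient of its phase in $(s,\tau)$ is $(\tau-2\arcsin s,\ s)$, which does not vanish there. This part is negligible.

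In the second part $|\tau|\le\pi-\theta_0/2$. For small $\epsilon$, the saddle $s=\sin(\tau/2)$ lies where $\chi_1=1$. The saddle rule, with the segment $s=\sin(\tau/2)+e^{-i\pi/4}t$, $|t|\le t_0$, gives $\hat h_1=e^{-2ik_0y}B_0$ up to a negligible error. The segment integral $B_0$ is holomorphic in $\tau$, even, and bounded by $k_0^C$. Being even, it is holomorphic in $y$, also at $y=1$.

The error is even too, and it is negligible together with two $\tau$ derivatives. Its first derivative thus vanishes at $\tau=0$, so its contribution to (9) is negligible even at backscattering.

Finally, apply the saddle rule at the end point of (10), with the segment $y=y_0-it$, $0\le t\le t_0$. The result is $e^{-2ik_0y_0}$ times an integral that is holomorphic in $y_0$ and bounded by $k_0^C$. This integral is $B$. ∎

## IV. Quantum calculations

### A. The multiple-scattering determinant

Let $u_j$ be the outgoing wave outside sphere $j$ with boundary values $f_j$. On the direct sum of the Sobolev spaces $H^1$ of the four spheres, define
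$$(\mathcal A(k)f)_i=-\sum_{j\ne i}u_j\big|_{\text{sphere }i},\qquad D(k)=\det(1-\mathcal A(k)).$$
In spherical harmonics, $1-\mathcal A$ is the matrix of Refs. [2,4] before symmetry reduction. Away from the resonances of a single sphere, the zeros of $D$ are the resonances, with their multiplicities (Ref. [8], Sec. 6).

Green's formula reads
$$u_j(\mathbf z)=\int_{\text{sphere }j}\big[f_j\,\partial_{\mathbf n}G(\mathbf z-\mathbf y)-G(\mathbf z-\mathbf y)\,\mathcal Nf_j\big]d\mathbf y,\qquad G(\mathbf z)=\frac{e^{ik|\mathbf z|}}{4\pi|\mathbf z|}. \tag{11}$$
The Dirichlet-to-Neumann map $\mathcal N$ has eigenvalues $ik-l-1+\sum_sk/(k-z_s)$, where the $z_s$ are the $l$ zeros of $h_l^{(1)}$. Large zeros obey $\mathrm{Im}\,z\le-c|z|^{1/3}$ [16,18], so they stay away from $\Omega$. Hence $\mathcal N:H^1\to L^2$ has norm $O(k_0)$.

The trace norm $\|\cdot\|_1$ of an operator with a smooth kernel is bounded by a fixed number of derivatives of that kernel. In particular,
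$$\|\mathcal A(k)\|_1\le k_0^{C_0}e^{-(R-2)\mathrm{Im}\,k}\qquad(\mathrm{Im}\,k\ge0), \tag{12}$$
with $C_0$ independent of $\gamma$.

### B. Expansion in beams

On each edge we take the lattice of rays
$$p_\lambda\in\rho\mathbb Z^2,\quad|p_\lambda|\le r-3\rho,\qquad x_\lambda\in\frac{\pi\rho}{2n}\mathbb Z^2,\quad|x_\lambda|\le x_{\max},$$
where $x_{\max}$ is a large constant. There are $O(k_0^2)$ such rays, and $O(n^2)$ of them lie in any ball of radius $O(\rho)$. Let $\varphi_\lambda(p)$ be the product of $w$ over the two components of $(p-p_\lambda)/\rho$, and define $\tilde\varphi_\lambda$ likewise from $\tilde w$.

If the edge of $\lambda'$ follows that of $\lambda$, put
$$M_{\lambda'\lambda}=\frac1{16\rho^2}\iint\varphi_{\lambda'}(p')\,\tilde\varphi_\lambda(p)\,e^{ik_0(x_{\lambda'}\cdot p'-x_\lambda\cdot p)}\,e^{\frac{ikR}2\left(\sqrt{1-p'^2}+\sqrt{1-p^2}\right)}\,T(\omega'\cdot\omega)\,\frac{dp'\,dp}{\sqrt{1-p^2}} . \tag{13}$$
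Otherwise put $M_{\lambda'\lambda}=0$. The kernel $T$ in (13) is the exact one, Eq. (7).

**Lemma 5.** There are operators $X$ and $Y$, holomorphic in $k$ and of norm at most $k_0^C$, such that $YX=M$ and $\|\mathcal A-XY\|_1$ is negligible.

*Proof.* Let $\mathbf z$ and $\mathbf y$ lie near the head and tail spheres of an edge, and put $\mathbf d=\mathbf z-\mathbf y$. The sum $\chi$ of the windows $\varphi$ over all lattice values of $p_\lambda$ equals one near the direction of $\mathbf d$ and vanishes near the opposite direction.

Use polar coordinates about $\mathbf d$ and integrate by parts once in the cosine of the polar angle. The boundary term is $2\pi e^{ik|\mathbf d|}/(ik|\mathbf d|)$. The remaining integral is supported where $\nabla\chi\ne0$, so it is negligible by Lemma 3(b). Thus, up to a negligible error,
$$G(\mathbf d)=\frac{ik}{8\pi^2}\int\chi\,e^{ik\omega\cdot\mathbf d}\,d\omega,\qquad d\omega=\frac{dp}{\sqrt{1-p^2}} .$$

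Now write each $\varphi$ as $\varphi\tilde\varphi$ and apply Parseval's identity on the square of side $4\rho$. This gives
$$G(\mathbf z-\mathbf y)=\frac{ik}{8\pi^2}\sum_\lambda U_\lambda(\mathbf z)V_\lambda(\mathbf y), \tag{14}$$
with the beams
$$U_\lambda=\int\tilde\varphi_\lambda\,e^{-ik_0x_\lambda\cdot p+ik\omega\cdot(\mathbf z-\mathbf m_e)}\,d\omega,\qquad V_\lambda=\frac1{16\rho^2}\int\varphi_\lambda\,e^{ik_0x_\lambda\cdot p+ik\omega\cdot(\mathbf m_e-\mathbf y)}\,dp .$$
By Lemma 3(b), the terms with $|x_\lambda|>x_{\max}$ are bounded by $k_0^C(C\rho/|x_\lambda|)^\nu$, so their sum is negligible. The error in (14) solves the Helmholtz equation in both variables. By interior elliptic estimates, any fixed number of its derivatives is negligible as well.

Let $X$ map the unit vector $\lambda$ to $-U_\lambda$ on the head sphere. Let $(Yf)_\lambda$ be the integral (11) over the tail sphere, with $G$ replaced by $ikV_\lambda/8\pi^2$. Then $\|\mathcal A-XY\|_1$ is negligible. To compute $YX$, note that (11) with $G$ replaced by a plane wave is $4\pi$ times the far-field amplitude. For the boundary values $-e^{ik\omega\cdot\mathbf y}$ this is the scattering amplitude, and (13) follows. ∎

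### C. The reduced matrix

Call two lattice rays *linked* if they have a reflection link or, in case B, a link of either kind.

**Lemma 6.** If $Q$ is a large enough constant, then $M_{\lambda'\lambda}$ is negligible unless $\lambda$ is linked to $\lambda'$.

*Proof.* Insert (8) into (13). Since $2\sin(\theta/2)=|\omega'-\omega|$, the first term has the phase $\Phi+x_{\lambda'}\cdot p'-x_\lambda\cdot p$. Without a reflection link, its gradient is at least $(Q-C)\rho$ on the support, and Lemma 3(b) applies.

By the addition theorem, the second term is a sum of polynomially many products of two overlaps. Each overlap pairs a beam with a spherical harmonic $Y_{lm}$ for which $l(l+1)/k_0^2=1+O(\rho)$. The phase of the incoming beam is $\Psi=\frac R2\sqrt{1-p^2}-x_\lambda\cdot p$. At $p_\lambda$, the length of its spherical gradient is the distance $b$ of the ray from the center of the sphere.

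With $\Delta$ the Laplacian on the sphere of directions, the symmetric operator
$$P=\frac{-k_0^{-2}\Delta-b^2}{k_0^{-2}\,l(l+1)-b^2}$$
leaves $Y_{lm}$ unchanged. After conjugation by $e^{ik_0\Psi}$, its numerator has a zeroth-order coefficient $O(\rho)$, and its other coefficients are bounded. If $|b-1|>Q\rho$, the denominator has modulus at least $(Q-C)\rho$. Moving $P^\nu$ onto the beam and using Lemma 3(a) shows that the overlap is negligible. The outgoing beam is treated in the same way. ∎

Let $M^\sharp$ be $M$ with all unlinked elements set to zero. Let $I$ be the set of lattice rays within $C_*\rho$ of $\mathcal K$ in case A, or of $\mathcal K\cup\mathcal G$ in case B. The *reduced matrix* is
$$W(k)=\big(M^\sharp_{\lambda'\lambda}\big)_{\lambda',\lambda\in I}. \tag{15}$$
The links and the set $I$ do not depend on $k\in\Omega$. The proof of Lemma 1 shows how to generate $I$ from finite trajectories. Enlarging $I$ does not change $\det(1-W)$, as the next proof shows.

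## V. Results and discussion

### A. Separations $R>4a/\sqrt3$: Error in the operator

**Theorem 1.** The dimension of $W$ is at most
$$n^2(k_0/n)^{\delta+o(1)}\quad\text{in case A},\qquad Ck_0n\quad\text{in case B}.$$
In both cases, for $k\in\Omega$,
$$\det(1-W(k))=\big(1+O(e^{-cn})\big)\det\big(1-\mathcal A(k)-E(k)\big), \tag{16}$$
where $E$ is holomorphic in $k$ and $\|E\|_1=O(e^{-cn})$.

*Proof.* The dimension is at most $Cn^2$ times the covering number $N_\rho$, so the bounds follow from the definition of $\delta$ and Lemma 1.

In the expansion of $\det(1-M^\sharp)$ over permutations, only closed paths of links contribute. By Lemma 2 they all lie in $I$. Hence $\det(1-W)=\det(1-M^\sharp)$ exactly.

By Lemma 6, $F=M^\sharp-M$ has negligible trace norm. Since $M=YX$,
$$\det(1-M^\sharp)=\det(1-F)\,\det\big(1-X(1-F)^{-1}Y\big).$$
Take $E=X(1-F)^{-1}Y-\mathcal A$ and apply Lemma 5. ∎

For $n=\lceil\log^3k_0\rceil$, the dimension is $k_0^{\delta+o(1)}$ and $E$ is smaller than any power of $1/k_0$. By Rouché's theorem, $\det(1-W)$ and $D$ then have equally many zeros inside any contour in $\Omega$ on which $\|(1-\mathcal A)^{-1}\|$ is polynomially bounded.

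### B. Separations $R>4a$: Error in the resonances

Since $\mathcal A$ is not normal, a small $E$ could still move ill-conditioned resonances far. A bound on the determinant limits this effect.

**Lemma 7.** Let $R>4/\sqrt3$, $\delta'>\delta$, and $n_0=\lceil\log^3k_0\rceil$. For large $k_0$, all $k\in\Omega$, and every $E$ with $\|E\|_1\le e^{-n_0}$,
$$|\det(1-\mathcal A-E)|\le\exp(k_0^{\delta'}).$$

*Proof.* Use the construction of case A with $n=n_0$. We have $\mathcal A+E=XY+E'$ with $\|E'\|_1$ negligible. Therefore
$$\det(1-\mathcal A-E)=\det(1-E')\,\det(1-M^\sharp-F'),$$
where $F'=Y(1-E')^{-1}X-M^\sharp$ is also negligible in trace norm.

Write $M^\sharp=M_0+Z$, where $M_0$ keeps the elements with both indices outside $I$. The rank of $Z$ is at most $2|I|$. By Lemma 2(a), $M_0^{2L+2}=0$, and $L=O(\log k_0)$. It follows that
$$\det(1-M_0-F')=1+o(1),\qquad\|(1-M_0-F')^{-1}\|\le e^{C\log^2k_0}.$$
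The remaining factor $\det[1-(1-M_0-F')^{-1}Z]$ has modulus at most $e^{C|I|\log^2k_0}$. Finally, $|I|\le k_0^{\delta+o(1)}$. ∎

**Theorem 2.** Let $n=\lfloor k_0^\beta\rfloor$ with $\beta>\delta$, in case A or B, and let $0<\kappa<\beta-\delta$. For all large $k_0$, resonances and zeros of $\det(1-W)$, counted with multiplicity, can be paired one-to-one so that every resonance and every zero in $\Omega$ has a partner at distance at most
$$\exp(-k_0^{\kappa}).$$
The dimension of $W$ is at most $k_0^{\delta+\beta(2-\delta)+o(1)}$ in case A and $Ck_0^{1+\beta}$ in case B.

An admissible $\beta$ exists for every $R>4$, because $\delta\le\delta_R<1$. Case A is available when $\delta<1/3$.

*Proof.* Choose $\delta'>\delta$ and $\kappa'>\kappa$ with $\delta'+\kappa'<\beta$. Since $\gamma$ is arbitrary, all previous estimates may be used on a larger disk.

Take $E$ from Theorem 1. By Lemma 7, the entire function $z\mapsto\det(1-\mathcal A-zE)$ is bounded by $\exp(k_0^{\delta'})$ for $|z|\le e^{cn/2}$. Schwarz's lemma compares its values at $z=0$ and $z=1$. Together with (16) and $n\gg k_0^{\delta'}$, this gives
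$$|\det(1-W)-D|\le e^{-c'n}. \tag{17}$$

By (12), there is a constant $\gamma_*$ such that $|D(k_*)|\ge\frac12$ at $k_*=k_0+i\gamma_*\log k_0$. Put $t=(\gamma+\gamma_*+1)\log k_0$ and apply Lemma 7 on $|k-k_*|\le4t$. Jensen's formula shows that $D$ has $O(k_0^{\delta'})$ zeros in $|k-k_*|\le2t$. Dividing out their Blaschke factors and using Harnack's inequality gives
$$\log|D(k)|\ge-Ck_0^{\delta'}\log(t/\epsilon) \tag{18}$$
for all $k$ with $|k-k_*|\le t$ at distance at least $\epsilon$ from the zeros.

Set $\epsilon=\exp(-k_0^{\kappa'})$. The right side of (18) is then $-o(n)$. By (17), $|\det(1-W)-D|<|D|$ outside the disks of radius $\epsilon$ around the resonances. So $\det(1-W)$ has no zeros there. By Rouché's theorem, the two functions have equally many zeros in each connected component of the union of these disks. Each component has diameter at most $Ck_0^{\delta'}\epsilon\le\exp(-k_0^\kappa)$. ∎

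### C. Efficiency of the quantum and semiclassical algorithms

Table I compares the dimensions. The entries follow from $\delta\le\delta_R$ and Eq. (5), rounded upward. For Theorem 2 we take $\beta$ slightly above $\delta_R$. The exponent is then close to $\delta_R(3-\delta_R)$ if $\delta_R<1/3$, and to $1+\delta_R$ otherwise.

**Table I.** Exponents $s$ in the bound $O(k^s)$ on the matrix dimension.

| $R/a$ | Refs. [2,4] | Theorem 1, $n\approx\log^3k$ | Theorem 2 |
|---|---|---|---|
| 6 | 2 | 0.61 | 1.61 |
| 10 | 2 | 0.43 | 1.43 |
| 20 | 2 | 0.33 | 0.87 |
| 100 | 2 | 0.22 | 0.60 |

In case A the matrix is also cheap to set up. Finding $I$ takes $O(k^{\delta_R})$ concave maximizations, and each row of $W$ has $O(n^2)$ nonzero elements.

For a linked pair the phase has gradient $O(\rho)$. By Lemma 4, the integrand of (13) is then, up to a negligible error, a spline times a holomorphic function of size $e^{O(n)}$ on a complex $O(\rho)$ neighborhood. Gauss quadrature on the spline cells, with $n^{O(1)}$ nodes in total, has a negligible error, which can be included in $F$. Each node requires $O(k)$ terms of (7).

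For $n=\lceil\log^3k\rceil$, one evaluation of $\det(1-W)$ by elimination thus takes
$$k^{1+\delta_R+o(1)}+k^{3\delta_R+o(1)}$$
arithmetic operations. At $R=6a$ this is $O(k^{1.81})$, compared with order $k^6$ for elimination on the multipole matrix. In case B we claim only the bound on the dimension.

A cycle expansion of order $m$ is bounded by $C^m$ in any fixed strip and is close to one for large $\mathrm{Im}\,k$. By Jensen's formula it has $O(m)$ zeros in a box of fixed size. Suppose that such boxes contain of the order of $k^\delta$ resonances, as the fractal Weyl law predicts. This has been tested for four spheres [5] but is not proved here. Reproducing them all then requires $m\gtrsim k^\delta$, and hence at least $\exp(ck^\delta)$ periodic orbits. Under that assumption, the ranking found in Ref. [4] is reversed at sufficiently high wave numbers.

## VI. Conclusions

We have constructed an exact quantum method for the 4-sphere system whose matrix size is governed by the classical repeller. For all $R>4a/\sqrt3$, an explicit matrix of dimension $k^{\delta+o(1)}$ reproduces the resonance condition up to a superpolynomially small perturbation of the operator. For all $R>4a$, a matrix of dimension $o(k^2)$ locates every resonance in a logarithmic window with a proved, stretched-exponentially small error.

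The results are asymptotic. We have not optimized the constants or carried out numerical calculations, so the wave number at which the method overtakes the multipole matrix is not known. For $4a/\sqrt3<R\le4a$, we control only those resonances that are sufficiently well conditioned. Smaller separations, including touching spheres, remain open.
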